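\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\leqfin}{\leq_{\mathrm{fin}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title{Monotonicity in inverse medium scattering\\ without definiteness assumptions}
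\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monotonicity test of Griesmaier and Harrach decides whether a probing domain contains a penetrable scatterer by comparing the real part of the far field operator with multiples of a Born operator. Its justification requires the contrast to have a definite sign near each boundary point of the scatterer. We remove this assumption, together with all regularity assumptions on the scatterer. In two and three dimensions, and at every wave number, the test determines the outer support of an arbitrary bounded real contrast. As in the original formulation, finitely many eigenvalues of the wrong sign may be ignored. The proof uses multipole fields whose products concentrate on small spheres in three dimensions, and in two dimensions it uses waves with holomorphic phases that are exponentially small on the probing domain.
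\end{abstract}

\section{Introduction}

Qualitative methods in inverse scattering recover the support of an inhomogeneity from far field data without computing its refractive index. The monotonicity method does so by means of operator inequalities. It was proposed for impedance tomography by Tamburrino and Rubinacci \cite{TR}, justified by Harrach and Ullrich \cite{HU}, and carried over to the Helmholtz equation on bounded domains by Harrach, Pohjola, and Salo \cite{HPS}. Related monotonicity properties of far field operators are due to Lakshtanov and Lechleiter \cite{LL}.

For inverse medium scattering, Griesmaier and Harrach \cite{GH} introduced the test
\begin{equation}\label{eq:test}
  \alpha T_B \leqfin \real(F_q) \leqfin \beta T_B .
\end{equation}
Here $F_q$ is the far field operator of the contrast $q$, $T_B$ is the Born far field operator of a probing domain $B$, and $\leqfin$ is the Loewner order up to finitely many eigenvalues. Their main result \cite[Thm.~5.3]{GH}, as corrected in \cite{GHe}, says that \eqref{eq:test} holds for some $\alpha,\beta\in\R$ if and only if $B$ contains the scatterer $D$. It assumes that $\supp(q)=\ol D$, that $B$ and $D$ are Lipschitz with connected complements, and that $\partial D$ is piecewise $C^{1,1}$. Above all, it assumes \emph{local definiteness}: each point of $\partial D$ has a connected unbounded neighborhood in whose intersection with $D$ the contrast has one sign and is bounded away from zero.

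Later work includes a general functional analytic framework \cite{Fur}, regularized reconstructions \cite{GHX}, and elastic scattering \cite{HX}. Every version of the method that we know of needs a definiteness condition near the outer boundary of the inhomogeneity. This includes the recent, very general results on the Calder\'on problem in \cite{GJZ}. The reason lies in the standard proof. It bounds the data by integrals like $\int q|u|^2\dd x$ and then lets $|u|^2$ blow up near a boundary point, which gives no information if $q$ changes sign there.

We show that none of these assumptions is needed. For every bounded, real, compactly supported contrast in dimension two or three, \eqref{eq:test} forces $\supp(q)$ to lie in $\ol B$ with its holes filled in (Theorem~\ref{thm:main}). The contrast may vanish to infinite order at the boundary of its support, it may change sign infinitely often near every boundary point, and its support may have empty interior. The test therefore determines the outer support of $q$ in all cases (Corollary~\ref{cor:main}).

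Our starting point is that the two inequalities in \eqref{eq:test} together make $q$ scatter like a nonlocal medium located in $B$, up to an operator of finite rank. Excluding this for $q\neq0$ outside $B$ resembles a Calder\'on problem with local data, in which $B$ is the inaccessible region. For that problem we mention the linearized result \cite{DKSU}, the two-dimensional result \cite{IUY}, and the recent preprints \cite{UW,OAI}. The last of these establishes uniqueness from one boundary patch for smooth metrics and conductivities in dimensions at least three. These works assume exact equality of boundary data. We have only an inequality, with a finite-dimensional exception and a merely bounded coefficient, and we do not use their results. For the Born approximation, finite rank theorems are discussed in \cite{Roz}.

We do borrow several ideas. Inversion with respect to an exterior point appears in \cite{DKSU}, logarithmic Carleman weights in \cite{KSU}, and solutions concentrated on two-dimensional surfaces in \cite{GU}. In the plane we build on Bukhgeim's solutions with holomorphic phases \cite{Buk}. Adapting the phase to an inaccessible set goes back to \cite{IUY}, and averaging over the phase to handle rough coefficients to \cite{HT,BIY}.

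The article is organized as follows. Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:identity} converts \eqref{eq:test} into an integral identity. Sections~\ref{sec:3d} and~\ref{sec:2d} show that this identity confines the support of $q$, in three and in two dimensions. The characterization of the support follows in Section~\ref{sec:shape}.

\section{The scattering problem and the test operators}\label{sec:setting}

Let $d\in\{2,3\}$ and $k>0$. Throughout, the \emph{contrast} $q\in L^\infty(\R^d)$ is real-valued and compactly supported, with $q>-1$ a.e.\ as in \cite{GH}. By $\supp(q)$ we mean the essential support, and we take $q$ to vanish everywhere outside it. Functions on subsets of $\R^d$ are extended by zero where necessary.

Let $\Phi$ be the radiating fundamental solution of the Helmholtz equation and put $\G f:=\Phi*f$. For compactly supported $f\in L^2(\R^d)$ we have $\G f\in H^2_{\rm loc}(\R^d)$ and $(\Delta+k^2)\G f=-f$. For a bounded measurable set $A$, the \emph{Herglotz operator} $H_A:L^2(S^{d-1})\to L^2(A)$ is
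\[
  (H_Ag)(x):=\int_{S^{d-1}}e^{\rmi kx\cdot\theta}g(\theta)\dd s(\theta).
\]
Far field patterns are normalized as in \cite{GH}, so that $\G f$ has the far field pattern $H_A^*f$ for $f\in L^2(A)$.

We recall some standard facts (see \cite{CK,Kir} and \cite[Sec.~2]{GH}). If $q=0$ a.e.\ outside $A$, then $I-k^2\G q$ is boundedly invertible on $L^2(A)$, and we set
\[
  \T_A:=k^2q\,(I-k^2\G q)^{-1}.
\]
An incident field $v$ generates the total field $u=v+\G\T_Av$, and $\T_Av=k^2qu$. The \emph{far field operator} is
\begin{equation}\label{eq:F}
  F_q=H_A^*\T_AH_A .
\end{equation}
It is compact, and $I+2\rmi\kappa F_q$ is unitary for a constant $\kappa=\kappa(k,d)>0$. Hence $F_q$ is normal and
\begin{equation}\label{eq:ImF}
  \imag(F_q)=\kappa F_q^*F_q .
\end{equation}

For a bounded open set $B$ the \emph{test operator} is $T_B:=k^2H_B^*H_B$. For compact self-adjoint operators we write $A_1\leqfin A_2$ if $A_2-A_1$ has only finitely many negative eigenvalues. Equivalently, $\langle(A_2-A_1)g,g\rangle\ge0$ on the orthogonal complement of some finite-dimensional subspace \cite[Lmm.~3.1]{GH}. For a compact set $A$, we denote by $\out(A)$ the complement of the unbounded component of $\R^d\setminus A$. We call $\out(\supp(q))$ the \emph{outer support} of $q$.

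\section{An integral identity implied by the test}\label{sec:identity}

In Sections~\ref{sec:identity}--\ref{sec:2d} we fix a bounded open set $B$ and write
\[
  K:=\supp(q)\cup\ol B,\qquad O:=\R^d\setminus\out(K),\qquad \T:=\T_K .
\]
Let $\Hc$ be the closure of the range of $H_K$ in $L^2(K)$. This space is invariant under complex conjugation.

\begin{theorem}\label{thm:identity}
Suppose that \eqref{eq:test} holds for some $\alpha,\beta\in\R$. Then there are a bounded operator $M$ on $L^2(B)$ and a closed subspace $\Nc\subseteq\Hc$ of finite codimension such that
\begin{equation}\label{eq:identity}
  \int_K(\T v)\,v'\dd x=\int_B(Mv)\,v'\dd x
  \qquad\text{for all }v\in\Nc,\ v'\in\Hc .
\end{equation}
Here $Mv$ stands for $M(v|_B)$.
\end{theorem}

\begin{proof}
Write $F=F_q$. By \eqref{eq:test} there is a finite-dimensional subspace $V$ with $|\langle\real(F)g,g\rangle|\le C\|H_Bg\|^2$ on $V^\perp$. Polarization gives
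\[
  |\langle\real(F)g,g'\rangle|\le 2C\|H_Bg\|\,\|H_Bg'\|\qquad\text{for }g,g'\in V^\perp .
\]
If $g$ is orthogonal to $V+\real(F)V$, we may take $g'=\real(F)g$, and we obtain $\|\real(F)g\|\le 2C\|H_B\|\|H_Bg\|$.

Let $V_1$ be the sum of $V+\real(F)V$ and the eigenspaces of $F$ for eigenvalues of modulus larger than $1/(2\kappa)$. This space is finite-dimensional. For $g\in V_1^\perp$, normality and \eqref{eq:ImF} give $\|\imag(F)g\|\le\frac12\|Fg\|$, and hence $\|Fg\|\le2\|\real(F)g\|$. Using \eqref{eq:ImF} again,
\[
  |\langle Fg,g\rangle|\le|\langle\real(F)g,g\rangle|+\kappa\|Fg\|^2\le C_1\|H_Bg\|^2
  \qquad\text{for }g\in V_1^\perp .
\]

The closure $\Nc_0$ of $H_K(V_1^\perp)$ has finite codimension in $\Hc$. By \eqref{eq:F}, continuity, and polarization,
\[
  |\langle\T v,v'\rangle_{L^2(K)}|\le2C_1\|v\|_{L^2(B)}\|v'\|_{L^2(B)}\qquad\text{for }v,v'\in\Nc_0 .
\]
So there is a bounded operator $M$ on $L^2(B)$ for which the form $\langle\T v,v'\rangle_{L^2(K)}-\langle Mv,v'\rangle_{L^2(B)}$ vanishes on $\Nc_0\times\Nc_0$. Let $\Nc$ consist of those $v\in\Nc_0$ for which it also vanishes for all $v'$ in the finite-dimensional space $\Hc\ominus\Nc_0$. Replacing $v'$ by $\ol{v'}$ gives \eqref{eq:identity}.
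\end{proof}

The following Runge property allows us to use incident fields with singularities in $O$.

\begin{lemma}\label{lmm:runge}
If $(\Delta+k^2)v=0$ in a neighborhood of $\out(K)$, then $v|_K\in\Hc$.
\end{lemma}

\begin{proof}
Let $f\in L^2(K)$ satisfy $H_K^*f=0$. By Rellich's lemma and analyticity, $\G f=0$ in $O$. Let $\chi$ be a cutoff function that equals one near $\out(K)$ and is supported where $v$ is a solution. Then $(\Delta+k^2)(\chi\ol v)$ is supported in $O$, so
\[
  \int_K f\ol v\dd x=-\int_{\R^d}(\G f)\,(\Delta+k^2)(\chi\ol v)\dd x=0 . \qedhere
\]
\end{proof}

We will overcome the finite codimension of $\Nc$ by working near many boundary points at once.

\begin{lemma}\label{lmm:points}
Suppose that $\supp(q)\not\subseteq\out(\ol B)$, and let $P\in\mathbb N$. Then there are points $x_1,\dots,x_P\in\supp(q)$, unit vectors $\nu_1,\dots,\nu_P$, and $\rho>0$ such that $B_\rho(x_j-\rho\nu_j)\subseteq O$ for all $j$, and such that the balls $B_{2\rho}(x_j)$ are disjoint from each other and from $\ol B$.
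\end{lemma}

\begin{proof}
There is a path in $\R^d\setminus\ol B$ from a point of $O$ to a point of $\supp(q)$. Its first point $x_*$ in $\supp(q)$ belongs to $\partial O$. Let $U$ be a ball around $x_*$ that is disjoint from $\ol B$, so that $\partial O\cap U\subseteq\supp(q)$. If $\partial O\cap U$ were finite, the connected set $U\setminus\partial O$ would lie in $O$. Then $q$ would vanish a.e.\ in $U$, contradicting $x_*\in\supp(q)$. So $\partial O\cap U$ is infinite.

For $y\in O$, a point of $\partial O$ nearest to $y$ lies on the boundary of a ball contained in $O$. Such points are dense in $\partial O$, so infinitely many of them lie in $U$. We select $P$ of them and take $\rho$ small.
\end{proof}

\section{Localized wave functions in three dimensions}\label{sec:3d}

\begin{theorem}\label{thm:3d}
Let $d=3$, and suppose that \eqref{eq:identity} holds with $M$ and $\Nc$ as in Theorem~\ref{thm:identity}. Then $\supp(q)\subseteq\out(\ol B)$.
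\end{theorem}

The proof uses a pair of multipole fields. In this section, constants implied by $\lesssim$ and $O(\cdot)$ are independent of the degree $n$.

Let $p,p'$ be antipodal points of a sphere $\partial B_s(c)$, and put
\[
  a:=2s,\qquad r:=|x-p|,\qquad r':=|x-p'| .
\]
Let $\zeta=e_1+\rmi e_2$, where $e_1,e_2$ are orthonormal and orthogonal to $p-p'$. Then $\zeta\cdot(x-p)=\zeta\cdot(x-p')$, and the modulus of this number is the distance from $x$ to the line through $p$ and $p'$. Consequently
\[
  \sigma:=\frac{a\,|\zeta\cdot(x-p)|}{rr'}\in[0,1]
\]
is the sine of the angle at $x$ in the triangle $pxp'$, and
\begin{equation}\label{eq:sigma}
  1-\sigma^2=\Bigl(\frac{|x-c|^2-s^2}{rr'}\Bigr)^2 .
\end{equation}
With the spherical Neumann function $y_n$, $n\geq1$, let
\[
  \omega_n(t):=-\frac{t^{n+1}y_n(t)}{(2n-1)!!}
  =\sum_{m\ge0}\frac{(-t^2/2)^m}{m!\,\prod_{l=1}^m(2l-1-2n)} .
\]
The series shows that $\omega_n=1+O(1/n)$ uniformly on bounded sets. The functions
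\[
  v_n:=a^{n+1}\frac{(\zeta\cdot(x-p))^n}{r^{2n+1}}\,\omega_n(kr),\qquad
  v_n':=a^{n+1}\frac{(\ol\zeta\cdot(x-p'))^n}{(r')^{2n+1}}\,\omega_n(kr')
\]
solve the Helmholtz equation away from $p$ and $p'$, respectively. On bounded sets they satisfy
\begin{gather}
  |v_n|\lesssim\Bigl(\frac ar\Bigr)^{n+1},\qquad
  |v_n|\lesssim\frac ar\Bigl(\frac{r'}r\Bigr)^n,\qquad
  |v_n'|\lesssim\frac a{r'}\Bigl(\frac r{r'}\Bigr)^n,\label{eq:vn}\\
  v_nv_n'=\frac{a^2\sigma^{2n}}{rr'}\bigl(1+O(1/n)\bigr).\label{eq:product}
\end{gather}
Thus $v_n$ is exponentially small far from the sphere, while the product $v_nv_n'$ concentrates on it.

\begin{lemma}\label{lmm:limit}
Suppose that $p,p'\notin\supp(q)$ and that $s$ is a Lebesgue point of the $L^1(S^2)$-valued function $t\mapsto q(c+t\,\cdot)$. If $\chi\in C_0^\infty(\R^3)$ equals one near $\partial B_s(c)$, then
\[
  \lim_{n\to\infty}\sqrt n\int_{\R^3}q\chi v_nv_n'\dd x=\sqrt\pi\,a\int_{\partial B_s(c)}q\dd s .
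\]
\end{lemma}

\begin{proof}
Let $\eta$ be continuous and compactly supported, equal to one on $\supp(q)$ and zero near $p$ and $p'$. By \eqref{eq:product} we may replace $v_nv_n'$ by $\eta a^2\sigma^{2n}/(rr')$. Write $x=c+(s+t)\theta$ with $\theta\in S^2$. By \eqref{eq:sigma}, $\sigma^{2n}\le e^{-c_0nt^2}$ on $\supp(\eta)$ for some $c_0>0$. The Lebesgue point property therefore allows us to replace $q(x)$ by $q(c+s\theta)$ with an error $o(1)$. We substitute $t=\tau/\sqrt n$ and use dominated convergence. Then $\sigma^{2n}\to\exp(-a^2\tau^2/(rr')^2)$, where $r,r'$ are evaluated at $c+s\theta$. The integral of this function over $\tau\in\R$ is $\sqrt\pi\,rr'/a$.
\end{proof}

The next lemma is a classical argument from integral geometry (cf.\ \cite[Ch.~I]{Hel}).

\begin{lemma}\label{lmm:means}
Let $W$ be an open ball and $R>0$. Suppose that, for every $c\in W$, the integral of $q$ over $\partial B_s(c)$ vanishes for a.e.\ $s\in(0,R)$. Then $q=0$ a.e.\ in $B_R(c)$ for every $c\in W$.
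\end{lemma}

\begin{proof}
Call $f\in C^\infty(\R)$ admissible if its support is contained in $(-\infty,R^2)$. We claim that
\[
  \int q(x)\,(x-c)^\gamma f(|x-c|^2)\dd x=0
\]
for all $c\in W$, all admissible $f$, and all multi-indices $\gamma$. For $\gamma=0$ this is the hypothesis. The induction step follows by differentiating in $c$, because every admissible function is the derivative of an admissible function. The Weierstrass approximation theorem now gives the assertion.
\end{proof}

We also need the Carleman estimate with logarithmic weight \cite{KSU}, in the following form.

\begin{lemma}\label{lmm:carleman}
Let $A\subseteq\R^3\setminus\{p,p'\}$ be compact. For all sufficiently large $n$ and all $w\in H^2(\R^3)$ supported in $A$,
\[
  n\,\|(r/r')^nw\|_{L^2}\lesssim\|(r/r')^n(\Delta+k^2+k^2q)w\|_{L^2}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\Delta$, since the bounded potential is absorbed for large $n$. Put $X=(x-p)/r^2-(p'-p)/a^2$ and $W(X)=r\,w(x)$. Then $|X|=r'/(ar)$, and the Kelvin transform gives $\Delta_XW=r^5\Delta w$. So we must show that $n\||X|^{-n}W\|\lesssim\||X|^{-n}\Delta W\|$ for $W$ supported in a fixed annulus around the origin.

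With $X=e^t\theta$, $W=e^{nt}f$, and $\Lambda=(\frac14-\Delta_{S^2})^{1/2}$, we have
\[
  e^{(2-n)t}\Delta W=(\partial_t+n+\tfrac12-\Lambda)(\partial_t+n+\tfrac12+\Lambda)f .
\]
For $\mu\in\R$ and $h$ supported in a fixed bounded interval, Poincar\'e's inequality gives
\[
  \|(\partial_t+\mu)h\|^2=\|\partial_th\|^2+\mu^2\|h\|^2\gtrsim(1+\mu^2)\|h\|^2 .
\]
We apply this to both factors on each eigenspace of $\Lambda$. The factor containing $+\Lambda$ gives the gain $n$.
\end{proof}

Finally, we quote propagation of smallness \cite[Thm.~5.1]{ARRV}. There are absolute constants $C>0$ and $\vartheta\in(0,1)$ with the following property. If $\nu$ is a unit vector and $\Delta u+Vu=0$ in $\{1<|y|<6\}$ with real $V$ and $|V|\le1$, then
\begin{equation}\label{eq:smallness}
  \|u\|_{L^2(2<|y|<5)}\le C\,\|u\|_{L^2(B_{1/2}(-3\nu))}^{\vartheta}\|u\|_{L^2(1<|y|<6)}^{1-\vartheta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
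Assume that $\supp(q)\not\subseteq\out(\ol B)$. We apply Lemma~\ref{lmm:points} with $P$ larger than the codimension of $\Nc$ in $\Hc$.

\emph{Step 1: choice of the spheres.}
Choose $L>4$ so large that $\varepsilon:=4/(L-4)$ satisfies
\[
  \varepsilon\le1/20\qquad\text{and}\qquad 8^{1-\vartheta}\varepsilon^\vartheta\le1/4 .
\]
Then choose $\delta>0$ so small that $\ell:=L\delta$ satisfies $6\ell\le\rho$ and $\ell^2k^2(1+\|q\|_\infty)\le1$. In particular, $\delta\le\rho/32$.

Since $x_j\in\supp(q)$, Lemma~\ref{lmm:means} provides $c_j\in B_{\delta/4}(x_j-\delta\nu_j)$ and $s_j\in(0,2\delta)$ with
\begin{equation}\label{eq:nonzero}
  \int_{\partial B_{s_j}(c_j)}q\dd s\ne0 .
\end{equation}
We may take $s_j$ to be a Lebesgue point in the sense of Lemma~\ref{lmm:limit}. Let $p_j,p_j'$ be antipodal points of this sphere with $p_j-p_j'\perp\nu_j$, and let $v_{j,n},v_{j,n}'$ be the corresponding multipole fields.

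Every point $y$ of $B_{\delta/2}(p_j)\cup B_{\delta/2}(p_j')$ satisfies $|y-x_j|<4\delta$ and $\nu_j\cdot(y-x_j)<-\delta/4$. Hence $y\in B_\rho(x_j-\rho\nu_j)\subseteq O$. Since $2s_j<4\delta$, the distances $r,r'$ to $p_j,p_j'$ and the fields $v_{j,n}$ obey, by \eqref{eq:vn},
\begin{align}
  r,r'&\ge\delta/2, & r/r',\ r'/r&\le9, & |v_{j,n}|&\lesssim8^n &&\text{on }\out(K),\label{eq:near}\\
  && r/r',\ r'/r&\le2, & |v_{j,n}|&\lesssim\varepsilon^n &&\text{on bounded subsets of }\{|x-x_j|\ge\ell\}.\label{eq:far}
\end{align}

\emph{Step 2: choice of the incident field.}
By Lemma~\ref{lmm:runge}, $v_{j,n}|_K\in\Hc$. So for each $n$ there is a combination $v=\sum_j\gamma_jv_{j,n}$ with $v|_K\in\Nc$ and $\max_j|\gamma_j|=1$. Passing to a subsequence and multiplying by a phase, we may assume that $\gamma_i=1$ for a fixed index $i$. From now on $r,r'$ refer to $p_i,p_i'$, and $B_t$ abbreviates $B_t(x_i)$.

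Define
\[
  u:=v+\G\T v,\qquad \tilde v:=v+\G Mv .
\]
Taking $v'=\Phi(\cdot-y)$ with $y\in O$ in \eqref{eq:identity} shows that
\begin{equation}\label{eq:agree}
  u-\tilde v=\G(\T v-Mv)=0\qquad\text{in }O .
\end{equation}
In $B_{6\ell}$, the function $u-\tilde v$ belongs to $H^2$ and satisfies $(\Delta+k^2)(u-\tilde v)=-k^2qu$. By \eqref{eq:far} we have $\|Mv\|_{L^2(B)}\lesssim\varepsilon^n$, and therefore
\begin{equation}\label{eq:vtilde}
  |\tilde v-v_{i,n}|\lesssim\varepsilon^n\qquad\text{in }B_{6\ell}.
\end{equation}

\emph{Step 3: the total field is small on a shell.}
On the shell $B_{6\ell}\setminus\ol{B_\ell}$, the function $\tilde v$ solves the Helmholtz equation and is $O(\varepsilon^n)$. On the same shell, $u$ solves $(\Delta+k^2+k^2q)u=0$ and has $L^2$-norm $O(8^n)$ by \eqref{eq:near}. By \eqref{eq:agree}, $u=\tilde v$ on $B_{\ell/2}(x_i-3\ell\nu_i)\subseteq O$. After rescaling by $\ell$, \eqref{eq:smallness} yields
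\[
  \|u\|_{L^2(B_{5\ell}\setminus B_{2\ell})}\lesssim(8^{1-\vartheta}\varepsilon^{\vartheta})^n\le4^{-n}.
\]
Let $\chi\in C_0^\infty(B_{4\ell})$ equal one on $B_{3\ell}$, and set $f:=[\Delta,\chi](u-\tilde v)$. This function vanishes outside $B_{4\ell}\setminus B_{3\ell}$, and interior elliptic estimates give $\|f\|_{L^2}\lesssim4^{-n}$.

\emph{Step 4: the contradiction.}
By \eqref{eq:agree}, $w:=\chi(u-\tilde v)$ and $f$ are supported in the compact set $A:=\ol{B_{4\ell}}\setminus O$, which contains neither $p_i$ nor $p_i'$. Moreover,
\begin{equation}\label{eq:w}
  (\Delta+k^2)w=-k^2q\chi u+f,\qquad (\Delta+k^2+k^2q)w=-k^2q\chi\tilde v+f .
\end{equation}
From \eqref{eq:vn}, \eqref{eq:near}, and \eqref{eq:vtilde} we get $(r/r')^n|\tilde v|\lesssim1+(9\varepsilon)^n\lesssim1$ on $A$. By \eqref{eq:far}, $\|(r/r')^nf\|_{L^2}\lesssim2^{-n}$. Lemma~\ref{lmm:carleman} therefore gives
\[
  \|(r/r')^nw\|_{L^2}\lesssim1/n .
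\]
On $A$ we have $|v_{i,n}'|\lesssim(r/r')^n$, and $v'_{i,n}$ solves the Helmholtz equation near $A$. Multiplying the first equation in \eqref{eq:w} by $v_{i,n}'$ and integrating, we find that
\[
  k^2\int q\chi u\,v_{i,n}'\dd x=\int f\,v_{i,n}'\dd x=O(2^{-n}).
\]
Now $\chi u=\chi v_{i,n}+\chi(\tilde v-v_{i,n})+w$. The second term contributes $O((9\varepsilon)^n)$ to the left-hand side, and the third contributes $O(1/n)$. Hence
\[
  \int q\chi\,v_{i,n}v_{i,n}'\dd x=O(1/n)
\]
along the subsequence. By Lemma~\ref{lmm:limit}, this contradicts \eqref{eq:nonzero}.
\end{proof}

\section{Oscillating wave functions in two dimensions}\label{sec:2d}

\begin{theorem}\label{thm:2d}
Let $d=2$, and suppose that \eqref{eq:identity} holds with $M$ and $\Nc$ as in Theorem~\ref{thm:identity}. Then $\supp(q)\subseteq\out(\ol B)$.
\end{theorem}

In the plane we cannot concentrate on a surface. Instead we use holomorphic phases that are large near selected boundary points and negligible on $B$. We identify $\R^2$ with $\C$, write $\dd z$ for area measure, and fix an open disk $\Omega_0\supseteq\out(K)$. Let $\Omega$ be open with $\out(K)\subseteq\Omega\subseteq\Omega_0$. For a real function $\psi$ and a bounded function $a$ on $\Omega$ we define
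\[
  [a]_\psi:=\|1_\Omega e^{\rmi\psi}a\|_{H^{-1}(\R^2)}+\|qe^{\rmi\psi}a\|_{H^{-1}(\R^2)}+\|a\|_{L^2(B)} .
\]
The essential point of the first lemma is that its constants do not depend on the phase.

\begin{lemma}\label{lmm:cgo}
Under the hypothesis of Theorem~\ref{thm:2d} there are $m\in\mathbb N$ and $C>0$, independent of $\Omega$, with the following property. Let $\Theta$ be bounded and holomorphic in $\Omega$ with $|\Theta|\le1$ in $B$, and put $\psi=2\imag\Theta$. Let $\Ac$ be a finite-dimensional space of bounded holomorphic functions on $\Omega$. Then there are subspaces $\Ac_1,\Ac_2\subseteq\Ac$ of codimension at most $m$ such that
\[
  \Bigl|\int qe^{\rmi\psi}a\ol b\dd z\Bigr|\le C\,[a]_\psi[\ol b]_\psi
  \qquad\text{for all }a\in\Ac_1,\ b\in\Ac_2 .
\]
\end{lemma}

\begin{proof}
In this proof all constants are independent of $\Omega$, $\Theta$, and $\Ac$. Let $\ol\partial^{-1}$ and $\partial^{-1}$ denote convolution with $1/(\pi z)$ and $1/(\pi\ol z)$. On functions supported in $\ol{\Omega_0}$, these operators are bounded from $L^2$ to $H^1(\Omega_0)$ and from $H^{-1}(\R^2)$ to $L^2(\Omega_0)$. Following \cite{Buk}, we set
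\[
  S_1f:=\tfrac14\,\ol\partial^{-1}\bigl(1_\Omega e^{-\rmi\psi}\partial^{-1}(1_\Omega e^{\rmi\psi}f)\bigr),\qquad
  S_2f:=\tfrac14\,\partial^{-1}\bigl(1_\Omega e^{-\rmi\psi}\ol\partial^{-1}(1_\Omega e^{\rmi\psi}f)\bigr).
\]
Since $\Delta=4\partial\ol\partial$ and $e^{\rmi\psi}=e^{\Theta-\ol\Theta}$, we have
\[
  \Delta(e^\Theta S_1f)=e^\Theta f,\qquad \Delta(e^{-\ol\Theta}S_2f)=e^{-\ol\Theta}f\qquad\text{in }\Omega .
\]
Moreover,
\begin{equation}\label{eq:S}
  \|S_jf\|_{H^1(\Omega_0)}\lesssim\|1_\Omega e^{\rmi\psi}f\|_{H^{-1}(\R^2)}\lesssim\|f\|_{L^2(\Omega)},\qquad j=1,2 .
\end{equation}

We use the following observation twice. Let $J$ be a compact operator defined on a Hilbert space $X$, and let $C_0>0$. There is a closed subspace $X_0$ of finite codimension $m_0$ on which $C_0\|Jx\|\le\frac12\|x\|$. Let $A$ be any Fredholm operator of index zero on $X$ with
\begin{equation}\label{eq:fredholm}
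  \|x\|\le C_0(\|Ax\|+\|Jx\|)\qquad\text{for all }x\in X .
\end{equation}
Then $\|x\|\le2C_0\|Ax\|$ on $X_0$, and $A(X_0)$ has codimension $m_0$. So for $y$ in a subspace of codimension $m_0$, the equation $Ax=y$ has a solution that depends linearly on $y$ and satisfies $\|x\|\le2C_0\|y\|$. The number $m_0$ depends only on $J$ and $C_0$.

First let $X=H^1(\Omega_0)$ and $V=k^2(1+q)$, and consider
\[
  r_1+S_1(Vr_1)=-S_1(Va).
\]
By \eqref{eq:S}, the operator on the left is a compact perturbation of the identity and satisfies \eqref{eq:fredholm}, with $J$ the embedding into $L^2(\Omega_0)$. So for $a$ in a subspace of $\Ac$ of bounded codimension there is a solution with $\|r_1\|_{H^1}\lesssim[a]_\psi$. The function $u:=e^\Theta(a+r_1)$ solves $(\Delta+V)u=0$ in $\Omega$. Hence $u^i:=u-k^2\G(qu)$ solves the Helmholtz equation in $\Omega$, and $\T u^i=k^2qu$. By Lemma~\ref{lmm:runge}, $u^i|_K\in\Hc$. Since $u^i$ depends linearly on $a$, the further requirement $u^i|_K\in\Nc$ defines a subspace $\Ac_1$ of bounded codimension.

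Next let $M^t$ be the transpose of $M$ with respect to the bilinear pairing on $L^2(B)$. For $(r_2,s)\in X=H^1(\Omega_0)\times L^2(B)$, consider the system
\begin{align*}
  r_2+S_2(e^{\ol\Theta}s)+k^2S_2r_2&=-k^2S_2\ol b,\\
  s+M^t(\G s-e^{-\ol\Theta}r_2)&=M^t(e^{-\ol\Theta}\ol b).
\end{align*}
Because $|\Theta|\le1$ in $B$, the triangular operator $(r_2,s)\mapsto(r_2+S_2(e^{\ol\Theta}s),s)$ has a uniformly bounded inverse. The remaining terms on the left are bounded by a constant times the norm of $J(r_2,s):=(r_2,\G s)\in L^2(\Omega_0)\times L^2(B)$, and this $J$ is compact. So the observation applies. For $b$ in a subspace $\Ac_2$ of bounded codimension there is a solution with
\[
  \|r_2\|_{H^1}+\|s\|_{L^2(B)}\lesssim[\ol b]_\psi .
\]
By the first equation, $v:=e^{-\ol\Theta}(\ol b+r_2)$ solves $(\Delta+k^2)v=-s$ in $\Omega$. Thus $v^i:=v-\G s$ solves the Helmholtz equation in $\Omega$, and $v^i|_K\in\Hc$. The second equation says that $s=M^tv^i$.

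Now \eqref{eq:identity} and the symmetry of $\G$ give
\[
  k^2\int qu\,v^i\dd z=\int_Bu^is\dd z,\qquad
  k^2\int qu\,\G s\dd z=\int_B(u-u^i)s\dd z .
\]
Adding these identities, we obtain
\[
  k^2\int qe^{\rmi\psi}(a+r_1)(\ol b+r_2)\dd z=\int_Be^\Theta(a+r_1)s\dd z .
\]
The right-hand side is $O([a]_\psi[\ol b]_\psi)$. The same holds for each term on the left that contains $r_1$ or $r_2$. For instance, $|\int qe^{\rmi\psi}ar_2\dd z|\lesssim\|qe^{\rmi\psi}a\|_{H^{-1}}\|r_2\|_{H^1(\Omega_0)}$.
\end{proof}

The second lemma produces phases for which the integral in Lemma~\ref{lmm:cgo} is much larger than the error terms. We find them by a Gaussian average.

\begin{lemma}\label{lmm:average}
Let $h(z)=2\delta/(z-p)$ with $\delta>0$ and $p\in\C$. Suppose that $|h|\le4$ in $\Omega$, that $|h|\le1$ in $B$, and that $\supp(q)$ meets $\{|h|>1\}$. For $N\in\mathbb N$ and $\lambda,\mu\in\C$ put
\[
  \psi:=2\imag\bigl((\lambda+\mu h)h^N\bigr),\qquad
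  X:=\int qe^{\rmi\psi}|h|^{2N}\dd z,\qquad
  Z:=1+[h^N]_\psi+[\ol h^N]_\psi .
\]
Then
\[
  R_N:=\sup_{|\lambda|,|\mu|\le N}|X|/Z^2\to\infty\qquad\text{as }N\to\infty .
\]
\end{lemma}

\begin{proof}
Constants are now independent of $N$, $\lambda$, and $\mu$. On $\Omega$, both $|h|$ and $|h'|$ are bounded above and below by positive constants, and $|h(z)-h(y)|\gtrsim|z-y|$. Let $\lambda,\mu$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|\cdot|^2}$. Then $\E\,e^{2\rmi\imag(\lambda t)}=e^{-|t|^2}$ for $t\in\C$. We write $w=h^N$.

\emph{Step 1: for every fixed $\mu$, $\E_\lambda Z^2\lesssim N$.}
The squared $H^{-1}(\R^2)$-norm is a quadratic form whose Bessel kernel is $O(1+|\log|z-y||)$. Hence
\[
  \E_\lambda Z^2\lesssim1+\int_\Omega\int_\Omega\bigl(1+\bigl|\log|z-y|\bigr|\bigr)\,|w(z)||w(y)|\,e^{-|w(z)-w(y)|^2}\dd y\dd z .
\]
Since $|w|\le4^N$, the pairs with $|z-y|<4^{-N}$ contribute $O(N)$. For the other pairs the logarithmic factor is $O(N)$, and the remaining factors are bounded by a constant times
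\[
  (1+|w(y)|^2)\,e^{-|w(z)-w(y)|^2/2}.
\]
The map $w$ is at most $N$-to-one, and $|w'|^2\gtrsim N^2|w|^2$. Changing variables from $y$ to $w(y)$ in the term containing $|w(y)|^2$ shows that the integral of the last expression over $y\in\Omega$ is $O(1)$.

\emph{Step 2: a test variable.}
Choose a real $\varphi\in C_0^\infty(\Omega\cap\{|h|>1\})$ with
\[
  c_\varphi:=\pi\int\frac{q\,\varphi\,|h|^2}{(1+|h|^2)|h'|^2}\dd z\ne0 ,
\]
and choose $\gamma>1$ with $|h|\ge\gamma$ on $\supp(\varphi)$. We claim that $Y:=\int\varphi e^{\rmi\psi}\dd z$ satisfies
\begin{equation}\label{eq:Y}
  |Y|\lesssim(|\mu|\gamma^N)^{-1/2}.
\end{equation}
This is trivial if $|\mu|\gamma^N\le1$. Otherwise put $\eta=(|\mu|\gamma^N)^{-1/4}$. The phase $\Theta=(\lambda+\mu h)h^N$ satisfies
\[
  \Theta'=(N+1)\mu\,h'h^{N-1}(h-\xi),\qquad \xi:=-\frac{N\lambda}{(N+1)\mu}.
\]
We split $\varphi=\varphi_0+\varphi_1$ by a smooth cutoff, so that $|h-\xi|\le2\eta$ on $\supp(\varphi_0)$, $|h-\xi|\ge\eta$ on $\supp(\varphi_1)$, and $|\nabla\varphi_1|\lesssim1/\eta$. The contribution of $\varphi_0$ is $O(\eta^2)$. On $\supp(\varphi_1)$ we have $|\Theta'|\gtrsim N|\mu|\gamma^N\eta$ and $|\Theta''/\Theta'|\lesssim N+1/\eta$. Since $\partial e^{\rmi\psi}=\Theta'e^{\rmi\psi}$, integration by parts bounds the contribution of $\varphi_1$ by
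\[
  \int|\partial(\varphi_1/\Theta')|\dd z\lesssim\frac1{|\mu|\gamma^N\eta^2}=\eta^2 .
\]
This proves \eqref{eq:Y}.

\emph{Step 3: $N^2\,\E(X\ol Y)\to c_\varphi$.}
With $\Gamma:=(h^N,h^{N+1}):\Omega\to\C^2$ we have
\[
  \E(X\ol Y)=\int q(z)|h(z)|^{2N}\int\varphi(y)\,e^{-|\Gamma(z)-\Gamma(y)|^2}\dd y\dd z .
\]
The identity
\[
  (h(z)-h(y))\,h(y)^N=\bigl(h(z)^{N+1}-h(y)^{N+1}\bigr)-h(z)\bigl(h(z)^N-h(y)^N\bigr)
\]
shows that $|\Gamma(z)-\Gamma(y)|\gtrsim\gamma^N|z-y|$ for $y\in\supp(\varphi)$. So the pairs with $|z-y|>\gamma^{-N/2}$ contribute $O(16^N\exp(-c_0\gamma^N))$ for some $c_0>0$. For the remaining pairs $N|z-y|\to0$, and therefore, uniformly,
\[
  |\Gamma(z)-\Gamma(y)|^2=(1+o(1))\,D_N(z)\,|z-y|^2,\qquad
  D_N:=N^2|h|^{2N-2}|h'|^2(1+|h|^2).
\]
For these pairs $\gamma^{-N}D_N(z)\to\infty$ uniformly. Thus the inner integral over $|z-y|\le\gamma^{-N/2}$ equals $\pi(\varphi(z)+o(1))/D_N(z)$, uniformly in $z$, and the claim follows.

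\emph{Step 4: conclusion.}
We have $|X\ol Y|\lesssim16^N$, and the event $\max\{|\lambda|,|\mu|\}>N$ has probability at most $2e^{-N^2}$. Outside this event $|X|\le R_NZ^2$. Since $\E|\mu|^{-1/2}<\infty$, Steps 1--3 give, for large $N$,
\[
  N^{-2}\lesssim R_N\,\E(|Y|Z^2)+16^Ne^{-N^2}\lesssim R_N\,N\gamma^{-N/2}+16^Ne^{-N^2}.
\]
Hence $R_N\gtrsim N^{-3}\gamma^{N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Assume that $\supp(q)\not\subseteq\out(\ol B)$. We take $m$ from Lemma~\ref{lmm:cgo} and apply Lemma~\ref{lmm:points} with $P=2m+1$. Put
\[
  \delta:=\rho/65,\qquad p_j:=x_j-\delta\nu_j,\qquad h_j(z):=\frac{2\delta}{z-p_j},\qquad
  \Omega:=\Omega_0\setminus\bigcup_{j=1}^P\ol{B_{\delta/2}(p_j)} .
\]
Since $B_\delta(p_j)\subseteq O$, we have $\out(K)\subseteq\Omega$. Furthermore, $|h_j|\le4$ in $\Omega$, $|h_j(x_j)|=2$, and $|h_j|\le1/32$ outside $B_\rho(x_j)$.

For each $j$, Lemma~\ref{lmm:average} provides parameters $|\lambda_j|,|\mu_j|\le N$, depending on $N$, such that the corresponding quantities $\psi_j,X_j,Z_j$ satisfy $|X_j|/Z_j^2\to\infty$. Define
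\[
  \Theta:=\sum_{j=1}^P(\lambda_j+\mu_jh_j)h_j^N,\qquad \psi:=2\imag\Theta=\sum_{j=1}^P\psi_j,\qquad a_j:=h_j^N/Z_j .
\]
The $j$th summand of $\Theta$ is at most $2N\,32^{-N}$ in modulus outside $B_\rho(x_j)$. So $|\Theta|\le1$ in $B$ for large $N$. Distinguishing between points inside and outside $B_\rho(x_j)$, we find that on $\Omega$
\[
  |e^{\rmi\psi}-e^{\rmi\psi_j}|\,\bigl(|h_j|^N+|h_j|^{2N}\bigr)\lesssim N2^{-N},
  \qquad |h_ih_j|^N\le8^{-N}\quad(i\ne j).
\]
It follows that $[a_j]_\psi+[\ol{a_j}]_\psi\le2$ for large $N$. It also follows that the matrix
\[
  Q_{ij}:=\int qe^{\rmi\psi}a_i\ol{a_j}\dd z,\qquad 1\le i,j\le P,
\]
satisfies $|Q_{jj}|\to\infty$, and $Q_{ij}\to0$ for $i\neq j$. So its smallest singular value tends to infinity.

The functions $a_j$ are linearly independent, since they are rational with distinct poles. Applied to their span, Lemma~\ref{lmm:cgo} gives subspaces $E_1,E_2\subseteq\C^P$ of codimension at most $m$ with
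\[
  \Bigl|\sum_{i,j}c_iQ_{ij}\ol{c_j'}\Bigr|\le C'|c|\,|c'|\qquad\text{for }c\in E_1,\ c'\in E_2 ,
\]
where $C'$ is independent of $N$. Because $P>2m$, there is a unit vector $c\in E_1$ with $Q^tc\in E_2$. Taking $c'=Q^tc$ yields $|Q^tc|\le C'$, which is impossible for large $N$.
\end{proof}

\section{Shape reconstruction for arbitrary contrasts}\label{sec:shape}

We can now prove the main result. No assumption is made on $q$ beyond those of Section~\ref{sec:setting}.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $k>0$. Let $q\in L^\infty(\R^d)$ be real-valued and compactly supported with $q>-1$ a.e., and let $B\subseteq\R^d$ be open and bounded.
\begin{itemize}
\item[(a)] If $q=0$ a.e.\ outside $B$, then
\[
  \alpha T_B\leqfin\real(F_q)\leqfin\beta T_B
  \qquad\text{for all }\alpha<\operatorname*{ess\,inf}_Bq,\quad\beta>\operatorname*{ess\,sup}_Bq .
\]
For all sufficiently large $\beta$, moreover, $-\beta T_B\le\real(F_q)\le\beta T_B$ in the usual Loewner order.
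\item[(b)] If $\supp(q)\not\subseteq\out(\ol B)$, then at least one of the following holds:
\begin{itemize}
\item[--] $\real(F_q)-\alpha T_B$ has infinitely many negative eigenvalues for every $\alpha\in\R$;
\item[--] $\beta T_B-\real(F_q)$ has infinitely many negative eigenvalues for every $\beta\in\R$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is the usual compact perturbation argument (cf.\ \cite{Fur}). By \eqref{eq:F}, $F_q=H_B^*\T_BH_B$. This gives the last assertion for $\beta\ge k^{-2}\|\T_B\|$. The operator $\T_B-k^2q=k^2q\G\T_B$ is compact on $L^2(B)$. For $\varepsilon>0$, its quadratic form is therefore bounded in modulus by $k^2\varepsilon\|\cdot\|^2$ on the orthogonal complement of a finite-dimensional subspace $W$. Hence
\[
  \Bigl|\langle\real(F_q)g,g\rangle-k^2\int_Bq\,|H_Bg|^2\dd x\Bigr|\le\varepsilon\langle T_Bg,g\rangle
  \qquad\text{for }g\in(H_B^*W)^\perp ,
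\]
which proves the first assertion.

If both alternatives in (b) fail, then \eqref{eq:test} holds for some $\alpha,\beta\in\R$. Theorem~\ref{thm:identity} gives \eqref{eq:identity}, and Theorem~\ref{thm:3d} or Theorem~\ref{thm:2d} shows that $\supp(q)\subseteq\out(\ol B)$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $q$ be as in Theorem~\ref{thm:main}, and let $\beta>\|q\|_{L^\infty(\R^d)}$.
\begin{itemize}
\item[(a)] If $B$ is open and bounded, $\R^d\setminus\ol B$ is connected, and $\partial B$ has measure zero, then
\[
  \supp(q)\subseteq\ol B\qquad\text{if and only if}\qquad-\beta T_B\leqfin\real(F_q)\leqfin\beta T_B .
\]
\item[(b)] With $B$ ranging over all bounded open sets,
\[
  \out(\supp(q))=\bigcap\bigl\{\out(\ol B)\;:\;-\beta T_B\leqfin\real(F_q)\leqfin\beta T_B\bigr\}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is immediate, since $\out(\ol B)=\ol B$. If $B$ passes the test in (b), then $\supp(q)\subseteq\out(\ol B)$, and hence $\out(\supp(q))\subseteq\out(\ol B)$. Conversely, a point $x\notin\out(\supp(q))$ can be joined to infinity by a path at positive distance from $\supp(q)$. A sufficiently small neighborhood $B$ of $\supp(q)$ then satisfies $x\notin\out(\ol B)$, and it passes the test by Theorem~\ref{thm:main}(a).
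\end{proof}

\begin{remark}
In the setting of \cite{GHe}, $B$ is Lipschitz with connected complement and $\supp(q)=\ol D$ for an open set $D$. Then $D\not\subseteq B$ implies $\supp(q)\not\subseteq\out(\ol B)$. So Theorem~\ref{thm:main}(b) contains part (b) of the corrected theorem of Griesmaier and Harrach, which is the part that uses their geometric and definiteness assumptions.
\hfill$\lozenge$
\end{remark}

\begin{remark}
Neither inequality in \eqref{eq:test} can be omitted. If $q\ge0$, then $0\leqfin\real(F_q)$ regardless of $B$, and if $q\le0$, then $\real(F_q)\leqfin0$ (see \cite[Thm.~3.2 and Cor.~3.4]{GH}).

Nor can $\out(\ol B)$ be replaced by $\ol B$. Let $B=\{1<|x|<2\}$ and $\supp(q)\subseteq B_1(0)$. Take $\chi\in C_0^\infty(B_2(0))$ equal to one near $\ol{B_1(0)}$. Every Herglotz wave $v$ satisfies $\chi v=-\G[\Delta,\chi]v$, so interior estimates give $T_{B_1(0)}\le CT_B$. Thus $B$ passes the test for large $\beta$, although it does not meet $\supp(q)$.
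\hfill$\lozenge$
\end{remark}

\begin{example}
Let $q(x)=e^{-1/t}\sin(1/t)$ with $t=1-|x|$ for $|x|<1$, and $q=0$ elsewhere. This contrast takes both signs in every neighborhood of every point of the unit sphere, so no local definiteness condition holds. Corollary~\ref{cor:main} recovers the closed unit ball. It applies equally to $q=1_A$, where $A$ is a totally disconnected compact set of positive measure.
\hfill$\lozenge$
\end{example}

\section*{Conclusions}

In two and three dimensions, the two-sided monotonicity test determines the outer support of every bounded, non-absorbing, compactly supported inhomogeneity in a homogeneous background. No condition on the sign of the contrast, the regularity of its support, or the wave number is needed, and an upper bound for $|q|$ suffices to choose the test parameter. The result is qualitative. It does not say which of the two inequalities fails for a given probing domain, and it gives no stability estimate. We have not treated inhomogeneous backgrounds; the three-dimensional proof relies on the explicit multipole solutions of the Helmholtz equation.

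\end{document}
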